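\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\half}{\frac{1}{2}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{An elementary proof of finiteness for postcritically finite
quadratic morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over an algebraically closed field of characteristic $\neq2$, the quadratic
self-maps of $\BP^1$ whose postcritical orbit has a given finite size form
finitely many conjugacy classes. We give a one-page proof of this theorem of
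Benedetto-Ingram-Jones-Levy and Pink. It rests on the pigeonhole principle and
on the fact that a product of two integral elements is integral.
\end{abstract}

\addtocounter{section}{-1}
\section{Introduction}

A quadratic morphism $\BP^1\to\BP^1$ depends on two parameters up to
conjugation, and prescribing finite orbits for its two critical points imposes
two equations on them. One therefore expects finitely many solutions. Over
$\BC$ this expectation is confirmed by Thurston's rigidity theorem (see
Douady-Hubbard \cite{DH}, Brezin et al.\ \cite{BBLPP}). Pink
\cite[Thm.~3.3]{Pink} confirmed it in every characteristic $\neq2$, in the
following form: the moduli scheme $M_\Gamma$ of quadratic morphisms with
postcritical orbit of combinatorial type $\Gamma$ is quasi-finite over
$\Spec\BZ[\half]$. This is Theorem~\ref{Main} below, and our aim is to prove
it as simply as possible.

\medskip
We know of two earlier proofs of the full statement (compare the recent account
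in Ingram \cite[\S1]{Ingram26}). Pink degenerates a hypothetical family to a
stable marked curve and rules out a series of configurations in the dual tree.
This shows that the cross ratio of the critical points and critical values is
constant, and a calculation in several cases disposes of the remaining
parameter. Benedetto-Ingram-Jones-Levy \cite[Cor.~6.3]{BIJL}, whose proof came
first, use the Berkovich line to establish a non-archimedean version of Fatou's
theorem on attracting cycles. They infer that the multipliers of a
postcritically finite quadratic morphism are algebraic over the prime field,
and conclude with the description of the moduli space by multipliers from
Silverman \cite{Silverman}. In addition, Levy \cite{Levy} gives an algebraic
argument for tamely ramified maps with a periodic critical point, and Epstein
\cite{Epstein} derives rigidity from integrality for polynomials of prime power
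degree in characteristic zero.

\medskip
The proof given here needs no degenerations, valuations, or multipliers. Write
the morphism as
$$f(x)=\frac{ax^2+1}{tax^2+1},$$
and suppose for the moment that $a,t\neq0$. If the critical point $0$ has a
finite orbit, then $a$ is a root of a polynomial over $\BZ[t]$ with constant
term~$2$. Thus $1/a$ is integral over $k_0[t]$, where $k_0$ is the prime field.
Exchanging the two critical points preserves $t$ and replaces $a$ by $t/a$, so
$a/t$ is integral over $k_0[t]$ as well. Hence so is the product $1/t$. This
forces $t$, and then also $a$, to be algebraic over~$k_0$.

Several ingredients come from \cite{Pink}. The normal form and the change of
coordinates appear in its Section~1, and the identity $a\cdot(t/a)=t$
corresponds to the relation between the invariants in Milnor
\cite[Thm.~1.2]{Milnor}. The cross ratio $t$, the relation $f^m(0)=-f^n(0)$,
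and the polynomial expressing that relation are used in \cite[\S9]{Pink}, where
the leading coefficient of the polynomial is computed once $t$ is known to be
constant. Our contribution is to use its constant term instead, at both
critical points, and to multiply the two results. This replaces all of
Sections 5 through 8 of \cite{Pink} as well as the case analysis in Section~9.

\medskip
Part~I sets up the moduli problem, states the theorem, and recalls how
liftability to characteristic zero follows from it. That material is due to
Pink; we include proofs so that no result of \cite{Pink} has to be assumed.
Part~II contains the new argument. Except for its final translation into the
language of $M_\Gamma$, it needs only formula (\ref{Normal}) from Part~I.

\medskip
Two questions are left untouched. First, the argument works for morphisms of
higher degree with two totally ramified critical points (see
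Remark~\ref{Higher}), but is there a version with more critical points? Second,
can the equations obtained here tell in which characteristics a given $\Gamma$
occurs, as they do in Example~\ref{Example}?

\bigskip\bigskip
\noindent{\bf\Large Part I: The moduli problem}

\section{A normal form}

All schemes are over $\Spec\BZ[\half]$. In particular, all fields have
characteristic $\neq2$.

\begin{Def}
A \emph{quadratic morphism} $(C,f,P,Q)$ over a scheme $S$ consists of a Zariski
locally trivial $\BP^1$-bundle $C\to S$, an $S$-morphism $f\colon C\to C$ of
degree $2$ on each fiber, and two disjoint sections $P,Q$ along which $df$
vanishes. Over a field, its \emph{postcritical orbit} is the set of all points
$f^n(P)$ and $f^n(Q)$ with $n\ge1$, where $f^n$ is the $n$-th iterate. We call
$f$ \emph{postcritically finite} if this set is finite.
\end{Def}

Thus the two critical points are part of the data, and isomorphisms must
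respect them. For any functions $a,b$ on $S$ with $a-b$ invertible, the formula
\setcounter{equation}{\value{Thm}}\stepcounter{Thm}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\begin{equation}\label{Normal}
f_{a,b}(x):=\frac{ax^2+1}{bx^2+1}
\end{equation}
defines a quadratic morphism $(\BP^1_S,f_{a,b},0,\infty)$ with $f_{a,b}(0)=1$.

\begin{Prop}\label{NormalForm}
Let $(C,f,P,Q)$ be a quadratic morphism over $S$ such that $f(P)$ is disjoint
from $P$ and~$Q$. Then it is isomorphic to $(\BP^1_S,f_{a,b},0,\infty)$ for a
unique pair $(a,b)$, by a unique isomorphism.
\end{Prop}

\begin{proof}
Exactly one coordinate on $C$ makes $(P,Q,f(P))=(0,\infty,1)$. Locally on $S$
the morphism $f$ is then given by two quadratic forms, unique up to a common
unit. Since $f(0)=1$, we can normalize them uniquely, and hence globally, so that
$$f(x)=\frac{ax^2+ux+1}{bx^2+vx+1}.$$
The vanishing of $df$ at $0$ and $\infty$ means that $u=v$ and $av=bu$. Now
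$a-b$ is invertible, for otherwise numerator and denominator would agree in
some fiber. Therefore $u=v=0$.
\end{proof}

\section{Markings and the finiteness theorem}

\begin{Def}
A \emph{finite mapping scheme} is a finite set $\Gamma$ with a self-map $\tau$
and two elements $i_1\neq j_1$, subject to the following conditions. The
elements $i_n:=\tau^{n-1}(i_1)$ and $j_n:=\tau^{n-1}(j_1)$ for $n\ge1$ exhaust
$\Gamma$; no element has more than two preimages under $\tau$; and neither
$i_1$ nor $j_1$ has more than one.
\end{Def}

A critical point of a quadratic morphism over a field is the only preimage of
its image. Hence every finite postcritical orbit is a finite mapping scheme,
with $\tau=f$ and $(i_1,j_1)=(f(P),f(Q))$. From now on let $\Gamma$ be a finite
mapping scheme with $|\Gamma|\ge3$.

\begin{Def}
A \emph{$\Gamma$-marking} of a quadratic morphism $(C,f,P,Q)$ over $S$ is a
family of pairwise disjoint sections $s(\gamma)\in C(S)$, indexed by
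$\gamma\in\Gamma$, with $s(i_1)=f(P)$ and $s(j_1)=f(Q)$ and
$f\circ s=s\circ\tau$.
\end{Def}

\begin{Prop}\label{Moduli}
The $\Gamma$-marked quadratic morphisms have a fine moduli scheme $M_\Gamma$.
It is cut out by two equations in an open subscheme of $\Spec\BZ[\half][a,b]$,
and up to the order of the critical points its universal family is $f_{a,b}$.
\end{Prop}

\begin{proof}
The proper subset $\{i_1,j_1\}$ generates $\Gamma$, so it is not stable under
$\tau$. After exchanging the two critical points if necessary, we have
$i_2\notin\{i_1,j_1\}$. For a $\Gamma$-marked quadratic morphism, $f^2(P)$ is
then disjoint from $f(P)$ and $f(Q)$. Hence $f(P)$ is disjoint from $P$ and
$Q$, and Proposition~\ref{NormalForm} applies. It remains to decide when
$f=f_{a,b}$ admits a $\Gamma$-marking.

Take $\ell\ge1$ maximal such that $j_1,i_1,\dots,i_\ell$ are distinct, and then
$m\ge1$ maximal such that $i_1,\dots,i_\ell,j_1,\dots,j_m$ are distinct. These
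elements form a $\tau$-stable subset and thus all of~$\Gamma$. The only
candidate for a marking is given by $s(i_n):=f^n(0)$ for $n\le\ell$ and
$s(j_n):=f^n(\infty)$ for $n\le m$. It is a marking if and only if these
sections are disjoint, which is an open condition, and
$f(s(\gamma))=s(\tau(\gamma))$ holds for $\gamma=i_\ell$ and $\gamma=j_m$. All
sections involved have homogeneous coordinates in $\BZ[a,b]$ with no common
zero on the locus $a\neq b$. An equality $(g:h)=(g':h')$ between two of them is
therefore the single equation $gh'=g'h$.
\end{proof}

\begin{Thm}[Benedetto-Ingram-Jones-Levy, Pink]\label{Main}
For every field $k$ the scheme $M_\Gamma\times\Spec k$ is finite over~$k$. That
is, $M_\Gamma\to\Spec\BZ[\half]$ is quasi-finite.
\end{Thm}

We postpone the proof to Part~II and record two corollaries, neither of which
is used there.

\begin{Cor}
Over any field $k$ and for any $n\ge3$, only finitely many quadratic morphisms
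up to isomorphism have a postcritical orbit of size~$n$. If $k$ is
algebraically closed, this holds for all~$n$.
\end{Cor}

\begin{proof}
For $n\ge3$ there are finitely many $\Gamma$ of size $n$ up to isomorphism, and
each $M_\Gamma(k)$ is finite. For $n\le2$ the postcritical orbit is
$\{f(P),f(Q)\}$. Being stable under $f$, it is contained in its preimage
$\{P,Q\}$. Thus $f$ permutes $P$ and $Q$, so that $f(x)=cx^{\pm2}$ in a
coordinate with $(P,Q)=(0,\infty)$. Over an algebraically closed field we can
rescale $x$ to achieve $c=1$.
\end{proof}

\begin{Cor}[Pink]
The scheme $M_\Gamma$ is flat over $\Spec\BZ[\half]$. Every $\Gamma$-marked
quadratic morphism over a finite field lifts to characteristic zero: there is
a $\Gamma$-marked quadratic morphism over a discrete valuation ring of a number
field whose closed fiber becomes isomorphic to the given one over a common
finite extension of their base fields.
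\end{Cor}

\begin{proof}
Let $z\in M_\Gamma$ be a point of residue characteristic $p>0$. Its residue
field is finite by Theorem~\ref{Main}, so the local ring $A$ of $\BA^2_\BZ$ at
$z$ is regular of dimension~$3$. The local ring of $M_\Gamma$ at $z$ has the
form $B=A/(E_1,E_2)$, and $B/pB$ has dimension~$0$ by the same theorem. Thus
$E_1,E_2,p$ is a system of parameters of~$A$. Every system of parameters of a
regular local ring is a regular sequence (Matsumura
\cite[Thms.~17.4, 17.8]{Matsumura}). So $p$ is not a zero divisor in $B$, which
proves flatness.

Now let $z$ be the point classifying the given morphism. The quotient of $B$ by
a minimal prime is a local domain of characteristic zero. Its quotient field is
a residue field of $M_\Gamma\times\Spec\BQ$, hence a number field. Choose a
valuation ring $R$ of this field that dominates the local domain. Then $R$ is
discrete with finite residue field, and $\Spec R\to M_\Gamma$ sends the closed
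point to~$z$. The pullback of the universal family is the required lift.
\end{proof}

\bigskip\bigskip
\noindent{\bf\Large Part II: Finiteness}

\section{A single critical orbit}

Let $K$ be an arbitrary field of characteristic $\neq2$, with prime field~$k_0$.
Let $a\neq b$ be elements of $K$, and assume that the orbit of $0$ under
$f:=f_{a,b}$ is finite.

\begin{Lem}\label{Constant}
There is a polynomial $F\in\BZ[X,Y]$ with $F(0,0)=2$ and $F(a,b)=0$.
\end{Lem}

\begin{proof}
We claim that $f^m(0)=-f^n(0)$ for some $m,n\ge1$, possibly equal. Put
$O:=\{f^n(0)\mid n\ge1\}$. If $0\in O$, the claim follows from $0=-0$.
Otherwise $f$ maps $O\cup\{0\}$ into the smaller set $O$, so two distinct
points $x,y$ of $O\cup\{0\}$ have the same image. As $f$ is a M\"obius
transformation of $x^2$, we get $x=-y$. Since $x\neq y$, neither of them is
$0$. So both lie in $O$, proving the claim.

Define polynomials in $\BZ[X,Y]$ by
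$$g_1:=h_1:=1,\qquad g_{r+1}:=Xg_r^2+h_r^2,\qquad h_{r+1}:=Yg_r^2+h_r^2.$$
By induction they all have constant term $1$, and
$f^r(0)=(g_r(a,b):h_r(a,b))$ for all $r\ge1$. Hence $F:=g_mh_n+g_nh_m$ has both
properties.
\end{proof}

\begin{Lem}\label{Integral}
If $a\neq0$ and $t:=b/a$, then $1/a$ is integral over the subring
$k_0[t]\subset K$.
\end{Lem}

\begin{proof}
Grouping the monomials of $F$ by total degree turns $F(a,ta)=0$ into
$$2+p_1(t)\,a+\dots+p_N(t)\,a^N=0$$
with integer polynomials $p_1,\dots,p_N$. Division by $2a^N$ yields a monic
equation for $1/a$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

We keep $K$, $k_0$, and $a\neq b$, and bring in the second critical point.

\begin{Prop}\label{Algebraic}
If $f_{a,b}$ is postcritically finite, then $a$ and $b$ are algebraic
over~$k_0$.
\end{Prop}

\begin{proof}
If one of $a,b$ is zero, then by Lemma~\ref{Constant} the other is a root of
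$F(X,0)$ or $F(0,Y)$. Both polynomials are non-zero over $k_0$, because their
constant term is~$2$.

So assume that $a,b\neq0$, and put $t:=b/a$ and $a':=t/a$. The involution
$\iota(x):=1/(tx)$ exchanges $0$ and $\infty$, and
$$(\iota\circ f_{a,b}\circ\iota)(x)\ =\ \frac1t\cdot\frac{b+t^2x^2}{a+t^2x^2}
\ =\ \frac{a+tx^2}{a+t^2x^2}\ =\ f_{a',\,ta'}(x).$$
Thus $0$ has a finite orbit under both $f_{a,\,ta}$ and $f_{a',\,ta'}$. By
Lemma~\ref{Integral} the elements $1/a$ and $1/a'$ are integral over $k_0[t]$,
and hence so is their product $1/t$. Multiplying a monic equation of degree $N$
for $1/t$ by $t^N$, we obtain
$$1+t\,q_1(t)+\dots+t^Nq_N(t)=0$$
with polynomials $q_1,\dots,q_N$ over $k_0$. The left hand side is a polynomial
in $t$ with constant term~$1$, so $t$ is algebraic over~$k_0$. Then $1/a$,
being integral over $k_0[t]$, is algebraic too, and so are $a$ and $b=ta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
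By base change it is enough to treat a prime field $k_0$. By
Proposition~\ref{Moduli} the scheme $M_\Gamma\times\Spec k_0$ is locally closed
in $\BA^2_{k_0}$. Let $K=k_0(a,b)$ be the residue field at the generic point of
one of its irreducible components. The morphism $f_{a,b}$ over $K$ carries a
$\Gamma$-marking and is therefore postcritically finite. By
Proposition~\ref{Algebraic} the extension $K/k_0$ is algebraic. Thus
$M_\Gamma\times\Spec k_0$ is of finite type over $k_0$ with all components of
dimension zero, and hence finite over~$k_0$.
\end{proof}

\begin{Ex}\label{Example}
Let $\Gamma=\{i_1,i_2,j_1,j_2\}$ have four elements, with $i_3=i_1$ and
$j_3=j_2$. The first relation gives $f^2(0)=0$, that is, $1+a=0$. The second
gives $f^2(\infty)=-f(\infty)$, that is, $2+(1+t)a'=0$. Multiplying $1/a=-1$ by
$1/a'=-(1+t)/2$ we find $1/t=(1+t)/2$, or $(t-1)(t+2)=0$. As $a\neq b$ excludes
$t=1$, the only possibility is $(a,b)=(-1,2)$, and in characteristic $3$ there
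is none. This agrees with \cite[Rem.~3.9]{Pink}.
\end{Ex}

\begin{Rem}\label{Higher}
Proposition~\ref{Algebraic} holds equally for $f(x)=(ax^d+1)/(bx^d+1)$ with
$d\ge2$, over any field whose characteristic does not divide~$d$ (here
characteristic $2$ is allowed). Indeed, adjoin the $d$-th roots of unity to
$k_0$ and $K$. The pigeonhole argument gives $f^m(0)=\zeta f^n(0)$ with
$m,n\ge1$ and $\zeta^d=1\neq\zeta$. With $d$-th powers in the recursion, the
polynomial $F:=g_mh_n-\zeta g_nh_m\in k_0[X,Y]$ vanishes at $(a,b)$ and has
constant term $1-\zeta\neq0$. Conjugation by $\iota$ now yields
$a'=t^{d-1}/a$, so that $1/t=t^{d-2}\cdot(1/a)\cdot(1/a')$ is again integral
over $k_0[t]$, and the rest is unchanged. For an earlier approach to the
rigidity of such morphisms in large degree, by way of heights, see Ingram
\cite{Ingram20}.
\end{Rem}

\end{document}
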